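\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\oo}{\mathscr O}
\newcommand{\Hol}{{\rm Hol}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\codim}{{\rm codim\,}}

\begin{document}
\title[Homotopy groups of spaces of holomorphic maps]{Homotopy groups of spaces of holomorphic maps in higher dimensions}
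\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the space of holomorphic maps from a smooth projective $n$-fold to $\p^m$, $m\geq n$, has the homotopy groups of the space of continuous maps, in a range growing linearly with the degree. The main case is $m=n$, which includes the spaces of endomorphisms of $\p^n$ and answers a question of Aumonier. The result follows from an h-principle for sections of a positive vector bundle which avoid a cone. This also applies to toric targets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A holomorphic map from a projective variety $X$ to $\p^m$ is a line bundle together with $m+1$ sections having no common zero,
\[\oo_X^{\oplus (m+1)}\twoheadrightarrow L.\]
Segal \cite{segal} discovered that, for a curve $X$ and $L$ of large degree, the space of these data has the homology of the space of all continuous maps in low degrees. Mostovoy \cite{mostovoy1,mostovoy2} proved the analogous statement for $X=\p^n$, and Aumonier \cite{aumonier2} proved it for an arbitrary smooth projective variety.

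We would like to compare homotopy groups. The difficult case is $m=\dim X$, where the maps are branched covers of projective space. There the tuples of sections with a common zero form a hypersurface, the resultant. The mapping spaces are not simply connected, and their homology does not control their homotopy groups. Segal dealt with this for maps $\p^1\to\p^1$ by proving that the space of rational functions is nilpotent in a range. Aumonier \cite[\S 1.2]{aumonier2} asked whether this happens in other cases. We will show that it happens for every $X$.

Throughout, $X$ is a connected smooth complex projective variety of dimension $n\geq 1$, and $k\geq 0$ is an integer. Following \cite{aumonier2}, a line bundle $L$ is {\it $k$-interpolating} if
\[H^0(X,L)\to L_{x_0}\oplus\cdots\oplus L_{x_k}\]
is surjective for all distinct points $x_0,\dots,x_k$. The $k$-th power of a very ample line bundle is an example. For a class $\alpha$ in the N\'eron--Severi group, we denote by
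\[\Hol_\alpha(X,\p^m)\subset \Map_\alpha(X,\p^m)\]
the spaces of holomorphic and of continuous maps which pull the hyperplane class back to $\alpha$. They carry the compact-open topology. A map is {\it $N$-connected} if it is bijective on $\pi_i$ for $i<N$ and surjective on $\pi_N$.

\begin{thm}[Maps to Projective Space]\label{main}
Let $m\geq n$. Suppose that $\alpha-c_1(K_X)$ is ample and that every line bundle of class $\alpha$ is $k$-interpolating. Then the inclusion
\[\Hol_\alpha(X,\p^m)\hookrightarrow \Map_\alpha(X,\p^m)\]
is $\big((2m-2n+1)(k+1)-1\big)$-connected. In particular, it is $k$-connected when $m=n$.
\end{thm}

For example, the inclusion of the degree $d$ endomorphisms of $\p^n$ in the continuous self-maps of the same class is $d$-connected.

Theorem~\ref{main} comes from a more general statement, in which $L^{\oplus(m+1)}$ is replaced by a vector bundle and the zero section by a cone.

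\begin{defn}\label{definitions}
A vector bundle $E$ is {\rm $k$-flexible} if $E\cong F\otimes L$, where $F$ is globally generated and $L$ is a $k$-interpolating line bundle.

An {\rm admissible cone of codimension at least $e$} is a closed algebraic subset $T\subset E$, containing the zero section and stable under scalars, such that every fiber $T_x$ has codimension at least $e$ in $E_x$, and $E\setminus T\to X$ is a topological fiber bundle.
\end{defn}

If $\oo_X(1)$ is very ample and $E$ is any vector bundle, then $E(d)$ is $(d-d_0)$-flexible for all $d\geq d_0$, where $d_0$ is such that $E(d_0)$ is globally generated.

\begin{thm}[Sections Avoiding a Cone]\label{sections}
Let $E$ be $k$-flexible, and let $T\subset E$ be an admissible cone of codimension at least $n+c$, where $c\geq1$. Then the inclusion of the space of holomorphic sections of $E\setminus T$ in the space of continuous sections is $N$-connected, where
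\[N=(2c-1)(k+1)-1.\]
\end{thm}

The cone may be singular and reducible. This allows other targets. Let $Y$ be a smooth projective toric variety with invariant prime divisors $D_1,\dots,D_r$. The degree of a map $X\to Y$ is the induced homomorphism $\alpha:H^2(Y,\Z)\to H^2(X,\Z)$.

\begin{thm}[Toric Targets]\label{toric}
Let $c\geq 1$, and suppose that any collection of fewer than $n+c$ of the divisors $D_i$ has a common point. Let $A$ be a very ample line bundle on $X$. Suppose that all the classes
\[\alpha(D_i)-c_1(K_X)-(n+k)c_1(A)\]
are ample. Then $\Hol_\alpha(X,Y)\hookrightarrow\Map_\alpha(X,Y)$ is $\big((2c-1)(k+1)-1\big)$-connected.
\end{thm}

\vskip6pt
The closest earlier work is that of Aumonier. Under the hypotheses of Theorem~\ref{main}, he proves that the inclusion is an isomorphism on integral homology in degrees less than $(2m-2n+1)k+2(m-n-1)$, and he notes that the statement about homotopy groups follows when $m>n$ and $X$ is simply connected \cite{aumonier2}. In \cite{aumonier1} he proves the homological form of Theorem~\ref{sections}, even for conditions on derivatives. In that generality there is no homotopical form, as we recall in Section~\ref{examples}. Toric targets were studied by Guest \cite{guest} for $X=\p^1$, and by Mostovoy and Mungu\'ia-Villanueva \cite{mostovoy-munguia} for $X=\p^n$. As for the fundamental group, Kallel \cite{kallel} treated maps from a curve to $\p^1$, and Shimada \cite{shimada} proved that the complement of the resultant of very ample linear systems has abelian fundamental group. Our main contribution concerns the higher homotopy groups when $c=1$ and $n\geq 2$, although the proof does not distinguish between dimensions. We do not claim that the ranges are optimal.

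The essential step is to control the homology of the universal cover when $c=1$. We project the space of sections along a line subbundle of $E$. The fibers are complements of hyperplane arrangements, and in low degrees they behave like products of punctured lines. Each transverse intersection with the cone pushes the twisted homology of a fiber up by one degree. Fibers with few transverse intersections occur in high codimension, and the two effects add up to $k$. For rational functions on $\p^1$, the idea of fixing the denominator and using its simple roots goes back to Segal \cite[\S6]{segal}; see also \cite{segal-selby}.

Section~\ref{preliminary} collects preliminary results. Section~\ref{homology} compares homology with constant coefficients. The method there is that of Vassiliev, Mostovoy and Aumonier and is not new; we include it because we need surjectivity in degree $N$. Section~\ref{cover} studies the universal cover and proves Theorem~\ref{sections}. Section~\ref{maps} lets the line bundles vary and proves Theorems~\ref{main} and \ref{toric}. Section~\ref{examples} gives examples.

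\section{Basic properties of spaces of sections}\label{preliminary}

\subsection{Preliminaries from topology}

We will use three known theorems. The first is the Lefschetz theorem of \cite{hamm-le}, in the case of an arrangement.

\begin{customthm}{HL}[Hamm--L\^e]\label{HL}
Let $M\subset\p^p$ be the complement of finitely many hyperplanes. Let $\Lambda$ be a linear subspace of dimension $k\geq1$, transverse to all intersections of these hyperplanes. Then $M\cap\Lambda\hookrightarrow M$ is $k$-connected.
\end{customthm}

This is often stated for general $\Lambda$. The transverse subspaces form a connected family, so Thom's isotopy lemma gives the form above.

The next statement is \cite[Lemma 1.5]{nori}.

\begin{customthm}{N}[Nori]\label{Nori}
Let $p:M\to B$ be a morphism of smooth connected complex varieties whose general fiber is connected. Suppose that, outside a subset of codimension two in $B$, every fiber contains a point where $p$ is smooth. Then, for general $b\in B$, the sequence
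\[\pi_1(p^{-1}(b))\to\pi_1(M)\to\pi_1(B)\to 1\]
is exact.
\end{customthm}

A {\it Serre microfibration} is a map for which every homotopy lifting problem for a disc can be solved for a short time. The following is \cite[Proposition 2.6]{grw}, which extends \cite[Lemma 2.2]{weiss}.

\begin{customthm}{W}[Weiss, Galatius--Randal-Williams]\label{Weiss}
A Serre microfibration whose fibers are $(N-1)$-connected is $N$-connected.
\end{customthm}

We record two consequences. The first is a variant of Hattori's theorem on arrangements in general position \cite{hattori}.

\begin{lem}\label{arrangement}
Let $k\geq 1$. Let $\ell_1,\dots,\ell_p$ be linear forms on a finite dimensional complex vector space $V$, such that any $k+1$ or fewer of them are independent. Let $\Theta_1,\dots,\Theta_p\subset\CC$ be finite sets. Then
\[(\ell_1,\dots,\ell_p):\{v\in V\mid \ell_i(v)\notin\Theta_i\mbox{ for all }i\}\longrightarrow P=\prod_{i=1}^p(\CC\setminus\Theta_i)\]
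is $k$-connected.
\end{lem}

\begin{proof}
Let $\Lambda\subset\CC^p$ be the image of $V$. The source is homotopy equivalent to $\Lambda\cap P$. We may assume $\Lambda\neq\CC^p$, so that $p>k+1$ and $\dim\Lambda\geq k+1$.

Let $\Lambda_0\subset \Lambda$ be a general affine subspace of dimension $k$. Any $k$ of the coordinates $y_i$ of $\CC^p$ form a coordinate system on $\Lambda_0$. Also, no point of $\Lambda_0$ satisfies $y_i\in\Theta_i$ for $k+1$ values of $i$, because these conditions define a subset of codimension $k+1$ in $\Lambda$. Hence the closure of $\Lambda_0$ in $\p^p$ is transverse to all intersections of the hyperplanes $\{y_i=\theta\}$, $\theta\in\Theta_i$, and the hyperplane at infinity. By Theorem~\ref{HL}, both
\[\Lambda_0\cap P\to P\quad\mbox{and}\quad\Lambda_0\cap P\to\Lambda\cap P\]
are $k$-connected. Therefore, so is $\Lambda\cap P\to P$.
\end{proof}

\begin{lem}\label{slices}
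Let $M\subset\R^b\times\R^v$ be open, and let $h:M\to\Gamma$ be a continuous map. If the restriction of $h$ to every slice $M\cap(\{t\}\times\R^v)$ is $N$-connected, then $h$ is $N$-connected.
\end{lem}

\begin{proof}
Let $M'$ be the space of triples $(t,y,\omega)$, where $(t,y)\in M$ and $\omega$ is a path in $\Gamma$ starting at $h(t,y)$. It is homotopy equivalent to $M$, and $h$ is identified with
\[M'\to\R^b\times\Gamma,\quad (t,y,\omega)\mapsto(t,\omega(1)).\]
The fibers of this map are the homotopy fibers of the restrictions of $h$, so they are $(N-1)$-connected.

The map is a microfibration. Indeed, let $(t_\tau,g_\tau)$ be a homotopy of maps from a disc, with initial lift $(t_0,y,\omega)$. By compactness, $(t_\tau,y)\in M$ for small $\tau$. Join $h(t_\tau,y)$ to $g_\tau$ by running back to $h(t_0,y)$, then along $\omega$, and then along $g$, giving the first and last pieces a time proportional to $\tau$. Now apply Theorem~\ref{Weiss}.
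\end{proof}

\subsection{Holomorphic sections}

Until the end of Section~\ref{cover}, we fix $E=F\otimes L$, $T$, $c$ and $N$ as in Theorem~\ref{sections}. Let $r$ be the rank of $E$, and let $\Gamma$ be the space of continuous sections of $E\setminus T$. Put
\[W=H^0(X,E),\quad U=W\cap\Gamma,\quad \Sigma=W\setminus U.\]
Since $X$ is projective, $\Sigma$ is a closed algebraic subset of $W$.

We say that a space of sections {\it interpolates at $j$ points} if it surjects onto $E_{x_1}\oplus\cdots\oplus E_{x_j}$ for all distinct $x_1,\dots,x_j$. Multiplying sections of $F$ by sections of $L$, we see that $W$ interpolates at $k+1$ points.

In the next lemma we regard $X$ and $E$ as real algebraic varieties.

\begin{lem}\label{incidence}
Let $W'$ be a finite dimensional space of continuous semialgebraic sections of $E$ which interpolates at $j$ points. Then
\[I_j(W')=\{(s,x_1,\dots,x_j)\in W'\times X^j\mid x_i\mbox{ distinct},\ s(x_i)\in T\}\]
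has real dimension at most $\dim_\R W'-2cj$.
\end{lem}

\begin{proof}
The points depend on $2nj$ real parameters. For fixed points, the conditions on $s$ have real codimension at least $2(n+c)j$.
\end{proof}

In particular, $\Sigma$ has complex codimension at least $c$. Thus $U$ is nonempty and connected, and it is simply connected if $c\geq2$.

\subsection{Continuous sections}

The following is a form of the well-known nilpotence of section spaces.

\begin{lem}\label{continuous}
The space $\Gamma$ is path connected. The group $\pi=\pi_1(\Gamma)$ is abelian, and it is trivial if $c\geq2$. If $\widetilde\Gamma$ is the universal cover and $\mathfrak a\subset\Z[\pi]$ is the augmentation ideal, then
\[\mathfrak a^{j+1}H_j(\widetilde\Gamma,\Z)=0\quad\mbox{for all }j.\]
\end{lem}

\begin{proof}
By general position, $E_x\setminus T_x$ is $(2n+2c-2)$-connected. Let $X_0$ be the complement of an open coordinate ball in $X$. It has the homotopy type of a complex of dimension at most $2n-1$. By obstruction theory, the space $\Gamma_0$ of sections of $E\setminus T$ over $X_0$ is nonempty, connected and simply connected.

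Restriction $\Gamma\to\Gamma_0$ is a Serre fibration. Its fiber $\Phi$ is homotopy equivalent to the connected H-space $\Omega^{2n}(E_x\setminus T_x)$. Hence $\Gamma$ is connected, and $\pi$ is a quotient of $\pi_{2n+1}(E_x\setminus T_x)$. This proves the assertions about $\pi$.

The fiber of $\widetilde\Gamma\to\Gamma_0$ is a connected covering of $\Phi$ with group $\pi$. Deck transformations of a connected covering of an H-space act trivially on homology. So $\mathfrak a$ annihilates the $E^2$-page of the Serre spectral sequence. The resulting filtration of $H_j(\widetilde\Gamma,\Z)$ has $j+1$ steps.
\end{proof}

\section{Comparison of homology}\label{homology}

In this section all coefficients are integers. We use Vassiliev's simplicial resolution \cite{vassiliev}, truncated as in \cite{mostovoy2,aumonier1}.

\begin{prop}\label{homology-prop}
The map $H_j(U)\to H_j(\Gamma)$ is bijective for $j<N$ and surjective for $j=N$.
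\end{prop}

\begin{proof}
{\it Reduction to finite dimensions.} Embed $X$ in a projective space with coordinates $z_i$. Let $\mathcal P_a$ be the space of functions on $X$ which are complex polynomials of degree at most $a$ in the functions $z_i\bar z_j/|z|^2$. Let $W_a$ be the span of $\mathcal P_a\cdot W$. For $a\geq1$, it interpolates at $k+2$ points, because $\mathcal P_1$ contains the constants and separates points.

Since $W$ generates $E$, the Stone--Weierstrass theorem shows that $\bigcup_aW_a$ is dense in the Banach space of continuous sections. The subset $\Gamma$ is open in this Banach space. By piecewise linear approximation of maps from finite complexes,
\[H_j(\Gamma)=\varinjlim_a H_j(W_a\cap\Gamma).\]
So it is enough to prove the statement with $\Gamma$ replaced by $U'=W'\cap\Gamma$, where $W'=W_a$ and $a\geq1$. Put $\Sigma'=W'\setminus U'$. Write $W'=W\oplus B$, and let $w,w',b$ be the real dimensions of $W,W',B$.

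For a locally compact space $S'$ over $B$, with fiber $S$ over $0$, multiplication by the Thom class of $0\in B$ defines a Gysin map
\[H^i_c(S)\to H^{i+b}_c(S').\]
It commutes with pullback by proper maps over $B$ and, up to sign, with the long exact sequence of a closed subset. It is an isomorphism if $S'\cong S\times B$ over $B$. For $U\subset U'$, it is Poincar\'e dual to the map on homology. Therefore, under Alexander duality, $\widetilde H_j(U)\to\widetilde H_j(U')$ becomes, up to sign, the Gysin map
\begin{equation}\label{gysin}
H_c^{w-1-j}(\Sigma)\to H_c^{w'-1-j}(\Sigma').
\end{equation}

\vskip6pt
{\it The resolution.} Using the functions in $\mathcal P_{2k+2}$, embed $X$ in a real vector space $\R^Q$ so that any $2k+2$ distinct points are affinely independent. For $0\leq j\leq k+1$, let $R'_j\subset W'\times\R^Q$ be the closed set of pairs $(s,y)$ such that $y$ lies in the convex hull of at most $j$ points of $s^{-1}(T)$. Let $R_j$ be its part over $W$. Put $R=R_{k+1}$ and $R'=R'_{k+1}$. The projections
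\[\rho:R\to\Sigma\quad\mbox{and}\quad\rho':R'\to\Sigma'\]
are proper.

If $(s,y)\in R'_j\setminus R'_{j-1}$, then $y$ is interior to a unique simplex with $j$ vertices in $X$. The set of vertices depends continuously on $y$. Let $\ev_y$ be evaluation at the vertices. It is already surjective on $W$, and a Hermitian metric on $W$ gives a right inverse $\iota_y$ with values in $W$, continuous in $y$. Then
\[((s,y),\beta)\mapsto(s+\beta-\iota_y\ev_y(\beta),\,y)\]
is a homeomorphism $(R_j\setminus R_{j-1})\times B\to R'_j\setminus R'_{j-1}$ over $B$. By induction on $j$, the Gysin map
\begin{equation}\label{gysin-resolution}
H^i_c(R)\to H^{i+b}_c(R')
\end{equation}
is an isomorphism for every $i$.

\vskip6pt
{\it The error term.} Let $D^\circ\subset\Sigma$ be the set of $s$ for which $s^{-1}(T)$ has at least $k+2$ points, and let $D$ be its closure. Outside $D^\circ$, the fibers of $\rho$ are simplices of dimension at most $k$. In particular,
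\[H^i_c(\Sigma\setminus D)\cong H^i_c(R\setminus\rho^{-1}D).\]
For $s\in D^\circ$ and $j\leq k+1$, any $j$ distinct points of $s^{-1}(T)$ can be completed to $k+1$ distinct points of $s^{-1}(T)$. Hence $\dim D\leq\dim I_{k+1}(W)$, and by Lemma~\ref{incidence},
\[\dim D\leq \dim\rho^{-1}D\leq\dim I_{k+1}(W)+k\leq w-N-2.\]
The long exact sequences now show that
\[\rho^*:H^{w-1-j}_c(\Sigma)\to H^{w-1-j}_c(R)\]
is bijective for $j<N$ and surjective for $j=N$.

For $W'$, the same argument applies with $I_{k+2}(W')$ in place of $I_{k+1}(W)$. It gives the better bound $w'-N-2-2c$ on the dimensions. So
\[\rho'^*:H^{w'-1-j}_c(\Sigma')\to H^{w'-1-j}_c(R')\]
is bijective for $j\leq N$. Together with (\ref{gysin-resolution}), this shows that (\ref{gysin}) is bijective for $j<N$ and surjective for $j=N$.
\end{proof}

\section{The universal cover when $c=1$}\label{cover}

In this section, except in the final proof, we assume
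\[c=1\quad\mbox{and}\quad k\geq2.\]
Dimensions are now complex. The fibers of $T$ have dimension at most $r-n-1$, so $\dim T\leq r-1$.

\subsection{Projection along a line subbundle}

A general section $f\in H^0(X,F)$ has the following two properties.
\begin{enumerate}[(i)]
\item For every $x$, the space $f(x)L_x\subset E_x$ is a line which meets $T_x$ only at $0$.
\item The set $\Delta$ of pairs of distinct points $z,z'$ in a common fiber $T_x$, with $z-z'\in f(x)L_x$, has dimension at most $r-2$.
\end{enumerate}
Both follow from the global generation of $F$. For a given $x$, failure of (i) has codimension at least $n+1$ in $H^0(X,F)$. For (ii), the pairs $(z,z')$ in a common fiber form a set of dimension at most $n+2(r-n-1)$, and each imposes $r-1$ conditions on $f$. This leaves dimension at most $r-n-1$.

Fix such an $f$, and put
\[\bar E=E/fL\quad\mbox{and}\quad V=f\cdot H^0(X,L)\subset W.\]
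Since $T$ is a cone, (i) implies that the projection $q:T\to\bar E$ is finite. For $s\in W$, let $\bar s$ be the induced section of $\bar E$, and define
\[Z(s)=q^{-1}(\bar s(X))\subset T.\]
The morphism $Z(s)\to X$ is finite, and $Z(s)$ depends only on the coset $s+V$.

\begin{defn}
A point $z\in Z(s)$ over $x\in X$ is {\rm regular} if $T$ is smooth of dimension $r-1$ at $z$, and the images of the differentials of $q$ at $z$ and of $\bar s$ at $x$ span the tangent space of $\bar E$. Otherwise it is {\rm irregular}.
\end{defn}

The total space of $\bar E$ has dimension $n+r-1$. So regular points are isolated in $Z(s)$.

We will study the projection
\[p:U\to W/V,\quad\mbox{with fibers}\quad M_s=U\cap(s+V).\]
Suppose $Z(s)$ is finite. Each $z\in Z(s)$ can be written as $s(x)+\theta_zf(x)$ with $\theta_z\in L_x$. Then $M_s$ is the complement of the affine hyperplanes
\[H_z=\{s+\sigma f\mid\sigma\in H^0(X,L),\ \sigma(x)=\theta_z\},\quad z\in Z(s).\]
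These are pairwise distinct, since $L$ separates points. Let $\Theta_x\subset L_x$ be the set of the $\theta_z$ with $z$ over $x$. Because $L$ is $k$-interpolating, Lemma~\ref{arrangement} shows that
\begin{equation}\label{fiber}
M_s\longrightarrow P_s=\prod_{x:\ \Theta_x\neq\emptyset}(L_x\setminus\Theta_x)\quad\mbox{is $k$-connected.}
\end{equation}

The group $H_1(U,\Z)$ is generated by the meridians of the irreducible components of $\Sigma$ of codimension one. Let $\Sigma_1$ be such a component, if there is one, and let $\gamma\in H_1(U,\Z)$ be its meridian. For an irreducible component $T'$ of $T$, the pairs $(s,x)$ with $s(x)\in T'$ form an affine bundle over $T'$, of total dimension $\dim W-r+\dim T'$. It follows that $\Sigma_1$ is the set of sections meeting some irreducible component $T_1$ of $T$, and that $\dim T_1=r-1$. Statements involving $T_1$ or $\gamma$ refer to these choices.

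\begin{lem}\label{meridian}
Suppose $Z(s)$ is finite and $z\in Z(s)\cap T_1$ is regular. Then the meridian of $H_z$ in $M_s$ has class $\gamma$ in $H_1(U,\Z)$.
\end{lem}

\begin{proof}
Replace $s$ by a general point of $H_z$. Then $s$ meets $T$ only at $z=s(x)$. Choose $\sigma\in H^0(X,L)$ with $\sigma(x)\neq0$. Regularity says that the map
\[X\times\CC\to E,\quad(y,u)\mapsto s(y)+u\sigma(y)f(y),\]
is transverse to $T$ at $(x,0)$. The dimensions are complementary. By the implicit function theorem, for $s'$ near $s$ there is a unique $(y,u)$ near $(x,0)$ with $s'(y)+u\sigma(y)f(y)\in T$, and $u=u(s')$ is holomorphic.

Since $X$ is compact, such an $s'$ can meet $T$ only near $z$, where $T=T_1$. So, near $s$, both $\Sigma$ and $\Sigma_1$ are defined by $u=0$. We have $u(s+t\sigma f)=-t$. Hence $\Sigma$ is smooth at $s$, and the line $s+\CC\sigma f$ is transverse both to $\Sigma$ in $W$ and to $H_z$ in $s+V$. A small circle in this line represents both meridians.
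\end{proof}

\subsection{Dimension estimates}

There are two ways in which $Z(s)\cap T_1$ can have few regular points. It can have many irregular points, or few points altogether. We estimate the two loci separately. All the loci below are constructible, by Chevalley's theorem.

\begin{lem}\label{irregular}
Let $0\leq j\leq k+1$. The set of $s\in W$ such that $Z(s)$ has irregular points over at least $j$ distinct points of $X$ has codimension at least $j$. In particular, the set of $s$ with $Z(s)$ infinite has codimension at least $k+1$.
\end{lem}

\begin{proof}
Partition $T$ into finitely many smooth locally closed strata. Take one stratum to be the locus where $T$ is smooth of dimension $r-1$, so that the others have smaller dimension.

Let $S$ be an irreducible component of the closure of the set in question. Consider the tuples $(s,z_1,\dots,z_j)$, where $s\in S$ and the $z_i\in Z(s)$ are irregular points over distinct points $x_i$. We can choose a smooth irreducible variety $\widetilde S$ of such tuples which dominates $S$, and on which each $z_i$ stays in a single stratum. At a general point of $\widetilde S$, every tangent vector $v\in W$ of $S$ lifts to a tangent vector $(v,\dot z_1,\dots,\dot z_j)$, by generic smoothness. Differentiating $q(z_i)=\bar s(x_i)$, we get
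\[\bar v(x_i)=dq(\dot z_i)-d\bar s(\dot x_i),\]
where $\bar v(x_i)\in\bar E_{x_i}$ is viewed as a vertical tangent vector.

Let $\Pi_i$ be the sum of the image of $d\bar s$ and the image under $dq$ of the tangent space of the stratum at $z_i$. It is a proper subspace of the tangent space of $\bar E$, because $z_i$ is irregular. It surjects onto the tangent space of $X$. So its vertical part is a proper subspace of $\bar E_{x_i}$, and this subspace contains $\bar v(x_i)$. Since $W$ surjects onto $\bigoplus_i\bar E_{x_i}$, the tangent space of $S$ has codimension at least $j$.

If $Z(s)$ is infinite, it contains a curve. This curve consists of irregular points and has infinite image in $X$. The last assertion follows.
\end{proof}

\begin{lem}\label{nonempty}
The set $Z(s)\cap T_1$ is nonempty for every $s\in W$.
\end{lem}

\begin{proof}
The set $J$ of pairs $(s,z)$ with $z\in Z(s)\cap T_1$ is an affine bundle over $T_1$. It is irreducible of dimension $\dim W$. It is finite over $W\times X$, hence proper over $W$. Suppose $J\to W$ is not surjective. Then all its nonempty fibers are infinite, so its image has codimension at least $k+1>1$ by Lemma~\ref{irregular}. But the image contains the hypersurface $\Sigma_1$.
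\end{proof}

\begin{lem}\label{few}
For $j\geq 0$, let $S_j$ be the set of $s\in W$ such that $Z(s)\cap T_1$ lies over at most $j$ points of $X$. Then $\codim S_j\geq k-j$.
\end{lem}

\begin{proof}
Let $s$ be a general point of an irreducible component of the closure of $S_j$. It is enough to find an affine subspace $A\subset W$ through $s$ such that $S_j\cap A$ has codimension at least $k-j$ in $A$.

By Lemma~\ref{nonempty}, there is a point $z\in Z(s)\cap T_1$, say over $x$. The cone $q(T_x)$ is a proper closed subset of $\bar E_x$. Choose $g\in H^0(X,F)$ such that the image $\bar g(x)L_x$ of $g(x)L_x$ in $\bar E_x$ is a line not contained in $q(T_x)$. Put
\[A=s+g\cdot H^0(X,L).\]
Consider
\[C=\{(z',u)\in T_1\times_XL\mid q(z')=\bar s(x')+u\,\bar g(x')\},\]
where $x'$ is the point under $z'$. It contains $(z,0)$. It is locally cut out by $r-1$ equations in an irreducible variety of dimension $r$, so it has positive dimension at $(z,0)$. Its fiber over $x$ is finite. Otherwise the closed cone $q(T_x)$ would contain the affine line $\bar s(x)+\bar g(x)L_x$, and hence also $\bar g(x)L_x$.

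Thus $C$ contains an irreducible curve which is not contracted in $X$. Let $C^\circ$ be its normalization and $\widetilde C$ the smooth completion of $C^\circ$. We obtain a nonconstant morphism $h:\widetilde C\to X$ and a rational section $u$ of $h^*L$, regular on $C^\circ$.

Let $\sigma\in H^0(X,L)$. Every zero of $h^*\sigma-u$ on $C^\circ$ gives a point of $Z(s+\sigma g)\cap T_1$. So, if $s+\sigma g\in S_j$, then $h^*\sigma-u$ is a nonzero rational section of $h^*L$ whose divisor is supported on the fixed finite set $\widetilde C\setminus C^\circ$ and on at most $j$ fibers of $h$. This divisor has fixed degree, and its poles are bounded by those of $u$. Its multiplicities are therefore bounded, and such divisors form a family of dimension at most $j$. A divisor determines the section up to a scalar. Hence $h^*\sigma$ lies in a set of dimension at most $j+1$.

On the other hand, the image of the linear map $\sigma\mapsto h^*\sigma$ has dimension at least $k+1$, because $L$ is $k$-interpolating and $h$ is nonconstant. So $S_j\cap A$ has codimension at least $k-j$ in $A$.
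\end{proof}

\subsection{The fundamental group and twisted homology}

\begin{prop}\label{abelian}
The group $\pi_1(U)$ is abelian.
\end{prop}

\begin{proof}
The morphism $p:U\to W/V$ is smooth. Its fibers are Zariski open subsets of affine spaces. They are nonempty when $Z(s)$ is finite, hence outside codimension two, by Lemma~\ref{irregular}. By Theorem~\ref{Nori}, the map $\pi_1(M_s)\to\pi_1(U)$ is surjective for general $s$.

Two distinct points of $Z(s)$ over the same point of $X$ form a pair in $\Delta$. A given pair in $\Delta$ lies in $Z(s)$ for a set of $s$ of codimension $r-1$, and $\dim\Delta\leq r-2$. So, for general $s$, each nonempty $\Theta_x$ is a single point, and $P_s$ is a product of copies of $\CC^*$. Since $k\geq2$, (\ref{fiber}) shows that $\pi_1(M_s)\cong\pi_1(P_s)$ is abelian.
\end{proof}

Write $\pi=\pi_1(U)=H_1(U,\Z)$ multiplicatively. Let $\widetilde U$ be the universal cover, and let $\mathfrak a\subset\Z[\pi]$ be the augmentation ideal. The next statement is the heart of the proof.

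\begin{prop}\label{nilpotent}
For $j<k$, the module $H_j(\widetilde U,\Z)$ is annihilated by a power of $\mathfrak a$.
\end{prop}

\begin{proof}
The ring $\Z[\pi]$ is commutative and noetherian, and $U$ has the homotopy type of a finite complex. So $H_j(\widetilde U,\Z)$ is a finitely generated module. The ideal $\mathfrak a$ is generated by the finitely many elements $\gamma-1$, where $\gamma$ is a meridian. Fix one of them, with $T_1$ as above, and let
\[\mathcal R=\Z[\pi]\big[(\gamma-1)^{-1}\big].\]
We view $\mathcal R$ as a local system of free $\mathcal R$-modules of rank one on $U$. Since localization is exact, it is enough to prove
\begin{equation}\label{vanishing}
H_j(U,\mathcal R)=0\quad\mbox{for }j<k.
\end{equation}

Suppose $Z(s)$ is finite. Let $a(s)$ be the number of points of $X$ lying under a regular point of $Z(s)\cap T_1$. Let $b(s)$ be the number of points of $X$ lying under an irregular point of $Z(s)$. We claim that
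\begin{equation}\label{fiber-vanishing}
H_j(M_s,\mathcal R)=0\quad\mbox{for }j<\min\{a(s),k\}.
\end{equation}
By (\ref{fiber}), the local system on $M_s$ is pulled back from $P_s$, and the two spaces have the same homology with these coefficients in degrees less than $k$. The homology of $P_s$ is computed by the tensor product over $\mathcal R$ of the complexes
\[\mathcal R^{\Theta_x}\to\mathcal R\]
in degrees $1$ and $0$. The entries of the differential are $t_z-1$, where $t_z$ is the monodromy around $H_z$. By Lemma~\ref{meridian}, at least $a(s)$ of these complexes have an entry equal to the unit $\gamma-1$. Each of those is homotopy equivalent to a free module in degree $1$. This proves (\ref{fiber-vanishing}). If $Z(s)$ is infinite, we put $a(s)=0$, so that (\ref{fiber-vanishing}) holds for all $s$.

Stratify $W/V$ by finitely many smooth locally closed subvarieties, such that on each stratum either $Z(s)$ is infinite, or it is finite and $a(s)=a$ and $b(s)=b$ are constant. Let $S$ be a stratum and $\kappa$ its codimension. We claim that
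\begin{equation}\label{balance}
2\kappa+\min\{a,k\}\geq k.
\end{equation}
If $Z(s)$ is infinite or $b\geq k+1$, then $\kappa\geq k+1$ by Lemma~\ref{irregular}. Otherwise, that lemma gives $\kappa\geq b$. Since $Z(s)\cap T_1$ lies over at most $a+b$ points, Lemma~\ref{few} gives $\kappa\geq k-a-b$. Adding the two inequalities, we obtain $2\kappa\geq k-a$, and (\ref{balance}) follows.

By (\ref{fiber-vanishing}) and Poincar\'e duality, the fibers over $S$ satisfy
\[H_c^i(M_s,\mathcal R)=0\quad\mbox{for }i>2\dim V-\min\{a,k\}.\]
These groups are the stalks of $R^ip_!\mathcal R$. The compactly supported cohomology of any sheaf on $S$ vanishes above degree $2\dim S$. By the Leray spectral sequence and (\ref{balance}),
\[H^i_c(p^{-1}(S),\mathcal R)=0\quad\mbox{for }i>2\dim W-k.\]
The long exact sequences of the stratification give the same vanishing for $H^i_c(U,\mathcal R)$. By Poincar\'e duality on $U$, this is (\ref{vanishing}).
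\end{proof}

We are now in a position to compare homotopy groups.

\begin{proof}[Proof of Theorem~\ref{sections}]
Both $U$ and $\Gamma$ are nonempty and path connected. If $c\geq2$, both are simply connected, and the theorem follows from Proposition~\ref{homology-prop} and Whitehead's theorem.

Let $c=1$, so that $N=k$. For $k=0$ there is nothing more to prove. For $k=1$, the map on $\pi_1$ is surjective, because the map on $H_1$ is surjective and $\pi_1(\Gamma)$ is abelian.

Let $k\geq2$. Both fundamental groups are abelian, by Lemma~\ref{continuous} and Proposition~\ref{abelian}. So Proposition~\ref{homology-prop} identifies them, and $\widetilde U$ is the preimage of $U$ in $\widetilde\Gamma$. Consider the $\Z[\pi]$-modules
\[K_j=H_j(\widetilde\Gamma,\widetilde U;\Z).\]
For $j\leq k$, the exact sequence
\[H_j(\widetilde\Gamma,\Z)\to K_j\to H_{j-1}(\widetilde U,\Z),\]
together with Lemma~\ref{continuous} and Proposition~\ref{nilpotent}, shows that $K_j$ is annihilated by a power of $\mathfrak a$.

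Suppose that $j\leq k$ and that $K_i=0$ for all $i<j$. The spectral sequence of the covering gives
\[K_j/\mathfrak aK_j\cong H_j(\Gamma,U;\Z),\]
and the right hand side is zero by Proposition~\ref{homology-prop}. Hence $K_j=\mathfrak aK_j=\mathfrak a^2K_j=\cdots=0$. By induction, $K_j=0$ for all $j\leq k$. The relative Hurewicz theorem shows that $\widetilde U\to\widetilde\Gamma$ is $k$-connected. Therefore, so is $U\to\Gamma$.
\end{proof}

\section{Spaces of maps}\label{maps}

To pass from sections to maps, we have to let the line bundles move in their Picard varieties. The strategy, including the use of microfibrations, follows \cite{aumonier2}, where it is carried out in homology for the target $\p^m$.

Let $G=(\CC^*)^l$ act linearly on $\CC^r$. Let $T_0\subset\CC^r$ be a $G$-stable closed algebraic cone of codimension at least $n+c$, where $c\geq 1$. Assume that
\[\CC^r\setminus T_0\to Y\]
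is a holomorphic principal $G$-bundle over a complex manifold $Y$. A principal $G$-bundle $P$ on $X$ determines a vector bundle and a cone
\[E_P=P\times^G\CC^r\supset T_P=P\times^GT_0.\]
A map $X\to Y$ is the same as a bundle $P$ with a section of $E_P\setminus T_P$, up to isomorphism. This holds both for holomorphic and for continuous maps. If $P$ is holomorphic, then $T_P$ is admissible. We call the topological type $\alpha$ of $P$ the degree of the map.

\begin{prop}\label{quotients}
Suppose there are holomorphic bundles $P$ of type $\alpha$. Suppose that $E_P$ is $k$-flexible for all of them, and that $h^0(X,E_P)$ does not depend on $P$. Then
\[\Hol_\alpha(X,Y)\hookrightarrow\Map_\alpha(X,Y)\]
is $N$-connected, where $N=(2c-1)(k+1)-1$.
\end{prop}

\begin{proof}
Fix one holomorphic bundle $P$ of type $\alpha$, with operator $\bar\partial$. Let $\Gamma$ be the space of continuous sections of $E_P\setminus T_P$. Then $\Gamma\to\Map_\alpha(X,Y)$ is a principal bundle for the gauge group $\Map(X,G)$. Local sections are obtained by identifying the bundles pulled back by nearby maps, using parallel transport along short geodesics in $Y$.

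Choose a K\"ahler metric and a base point on $X$. Let $\mathcal H$ be the vector space of harmonic $(0,1)$-forms with values in the Lie algebra of $G$. By Hodge theory, every holomorphic structure on $P$ is gauge equivalent to $\bar\partial+\eta$ for some $\eta\in\mathcal H$. Define
\[\mathcal U=\{(\eta,s)\in\mathcal H\times\Gamma\mid(\bar\partial+\eta)s=0\}.\]
The kernels of the operators $\bar\partial+\eta$ on $E_P$ have constant dimension. So they form a vector bundle over $\mathcal H$, which is trivial, and $\mathcal U$ is open in it. By Theorem~\ref{sections}, the map $\mathcal U\to\Gamma$ is $N$-connected on each slice. By Lemma~\ref{slices}, it is $N$-connected.

Let $\Lambda\cong H^1(X,\Z)^l$ be the group of based harmonic maps $X\to(S^1)^l$. A smooth gauge transformation can be written as $\lambda e^\psi$ with $\lambda\in\Lambda$. It carries one operator of the form $\bar\partial+\eta$ to another if and only if $\bar\partial\psi$ is harmonic, that is, if and only if $\psi$ is constant. It follows that
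\[\mathcal U\to\Hol_\alpha(X,Y)\]
is a principal bundle for $G\times\Lambda$. For local sections, use parallel transport as above, and then apply the Green operator to make the resulting $(0,1)$-form harmonic. This is continuous, because uniform convergence of holomorphic maps implies smooth convergence.

We obtain a morphism of principal bundles
\[\begin{tikzcd}
G\times\Lambda\arrow{r}\arrow{d}&\mathcal U\arrow{r}\arrow{d}&\Hol_\alpha(X,Y)\arrow{d}\\
\Map(X,G)\arrow{r}&\Gamma\arrow{r}&\Map_\alpha(X,Y).
\end{tikzcd}\]
The left vertical map is a homotopy equivalence. Hence the other two have weakly equivalent homotopy fibers, and the right one is $N$-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $G=\CC^*$ acting by scalars on $\CC^{m+1}$, with $T_0=\{0\}$ and $c=m-n+1$. Then $E_P=L^{\oplus(m+1)}$ for a line bundle $L$ of class $\alpha$, so it is $k$-flexible. By Kodaira vanishing, $h^0(X,L)=\chi(X,L)$ depends only on $\alpha$. Apply Proposition~\ref{quotients}.
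\end{proof}

\begin{proof}[Proof of Theorem~\ref{toric}]
We use the presentation $Y=(\CC^r\setminus T_0)/G$ of \cite{cox}. Here $G$ is the torus with character group $H^2(Y,\Z)$, and $T_0$ is the union of the coordinate subspaces $\{z_i=0,\ i\in I\}$ for which $\bigcap_{i\in I}D_i=\emptyset$. By assumption, $T_0$ has codimension at least $n+c$. The classes $\alpha(D_i)$ are algebraic and the $D_i$ generate $H^2(Y,\Z)$, so there are holomorphic bundles $P$ of type $\alpha$.

For each of them, $E_P=\bigoplus L_i$ with $c_1(L_i)=\alpha(D_i)$. By Kodaira vanishing, $L_i$ has no higher cohomology, and $L_i\otimes A^{-k}$ is $0$-regular with respect to $A$. Thus $h^0(X,E_P)$ is constant and $E_P\otimes A^{-k}$ is globally generated. Since $A^k$ is $k$-interpolating, Proposition~\ref{quotients} applies.
\end{proof}

\section{Examples}\label{examples}

We first consider branched covers of $\p^n$. The homotopy groups of the continuous mapping spaces are accessible by obstruction theory; see for instance \cite{moller}. We recall the calculation in the proof below.

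\begin{cor}\label{covers}
In Theorem~\ref{main}, let $m=n$ and $k\geq2$. Then there is a central extension
\[0\to\Z/\big((n+1)\alpha^n\big)\to\pi_1\Hol_\alpha(X,\p^n)\to H^1(X,\Z)\to0.\]
For $2\leq i<k$, the group $\pi_i\Hol_\alpha(X,\p^n)$ is finitely generated, of rank equal to the Betti number $b_{2n+1-i}(X)$.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, we may work with continuous maps. We use the fibration
\[\Map(X,\CC^*)\to\Gamma\to\Map_\alpha(X,\p^n),\]
where $\Gamma$ is homotopy equivalent to the space of sections of the sphere bundle of $E=L^{\oplus(n+1)}$. By obstruction theory, $\pi_i(\Gamma)$ is built from subquotients of the groups $H^j(X,\pi_{i+j}(S^{2n+1}))$. These are finite unless $i+j=2n+1$. So $\pi_i(\Gamma)$ is finitely generated of rank $b_{2n+1-i}(X)$.

Moreover, $\pi_1(\Gamma)\cong\Z$. The isomorphism counts the zeros of an extension of a loop of sections over $X\times D^2$, and it is invariant under the gauge group. For the loop of scalars, the count is, up to sign, the Euler number of $E\boxtimes\oo(1)$ on $X\times\p^1$. This equals
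\[c_n(E)=(n+1)\alpha^n.\]
It is nonzero, because a $k$-interpolating line bundle with $k\geq 1$ is ample. Since $\Map(X,\CC^*)\simeq S^1\times H^1(X,\Z)$, the long exact sequence gives the result.
\end{proof}

For instance, the space of endomorphisms of $\p^n$ given by forms of degree $d\geq2$ has fundamental group $\Z/(n+1)d^n$. Its homotopy groups $\pi_i$ with $2\leq i<d$ are finite, except for $i=3,5,\dots,2n+1$, where they have rank one.

\vskip10pt
Next, let $\Res$ be the Macaulay resultant of $n+1$ forms of degrees $d_0,\dots,d_n\geq2$ on $\p^n$, and let $k=\min d_i$.

\begin{cor}\label{milnor}
The Milnor fiber $\{\Res=1\}$ admits a $k$-connected map to the universal cover of the space of nowhere vanishing continuous sections of $\bigoplus\oo(d_i)$. In degrees less than $k$, the monodromy is unipotent on integral homology and trivial on rational homology.
\end{cor}

\begin{proof}
The bundle $\bigoplus\oo(d_i)$ is $k$-flexible, and $U=\{\Res\neq0\}$. The polynomial $\Res$ is homogeneous and irreducible. So $\Res:U\to\CC^*$ is a fiber bundle, and by Proposition~\ref{abelian} it is an isomorphism on $\pi_1$. Thus the Milnor fiber is homotopy equivalent to $\widetilde U$, and the monodromy corresponds to a generator of the deck group. Apply Theorem~\ref{sections} and Proposition~\ref{nilpotent}. The monodromy has finite order, so it is trivial on a rational vector space on which it is unipotent.
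\end{proof}

\vskip10pt
The target need not be compact. Let $B\subset\p^m$ be any closed algebraic subset of codimension at least $n+1$, where $m\geq n+1$, and take $T_0$ to be the cone over $B$. For $\alpha$ as in Theorem~\ref{main}, Proposition~\ref{quotients} shows that
\[\Hol_\alpha(X,\p^m\setminus B)\hookrightarrow\Map_\alpha(X,\p^m\setminus B)\]
is $k$-connected. The range does not depend on the degree or on the singularities of $B$.

\vskip10pt
Finally, it matters that $T$ is a condition on the values of a section and not on its derivatives. Consider binary forms of degree $d\geq3$ without multiple roots. Taking first jets maps them to the nowhere vanishing sections of a rank two bundle on $\p^1$, and this is a homology isomorphism in a range growing with $d$ \cite{aumonier1}. The fundamental group of the source surjects onto the symmetric group on $d$ letters, while that of the target is abelian by Lemma~\ref{continuous}. So this map is never $2$-connected.

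\end{document}
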